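\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tu}{\overline{T}_{\mathrm{user}}}
\newcommand{\Tm}{T_{\mathrm{m}}}
\begin{document}

\title{The Throughput-Outage Tradeoff of Cache-Aided Multi-Hop D2D Networks for Arbitrary Popularity and Arbitrary Outage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uncoded cache-aided multi-hop device-to-device (D2D) networks with Poisson users, decentralized caches of $S$ files, and the physical interference model. Lee, Ji and Molisch gave scaling laws for Mandelbrot-Zipf popularity at small outage, and asked about other outage regimes and about multicasting. We determine the tradeoff for every popularity distribution $(p_f)$ and every outage level, up to constant factors in throughput, outage and user density. When the caches suffice, the largest rate that can be guaranteed to all but a fraction $\eps$ of the users has order $1/(L(\eps)+\log(1/\eps))$. Here $L(\eps)=S^{-1/2}(\sum p_f^{2/3})^{3/2}$, with the sum over the most popular files carrying probability $1-\eps$. Neither multicasting nor centralized placement reduces the term $L(\eps)$. We also find the order of the mean throughput of the worst user, except when the library is effectively of polylogarithmic size. For a heavy-tailed library of $M$ files it is at least of order $(S/M)^{1/3}$, rather than $(S/M)^{1/2}$. Under both metrics our schemes exceed the previously stated outer bounds, which therefore need correction.
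\end{abstract}

\begin{IEEEkeywords}
Wireless caching, multi-hop D2D, throughput-outage tradeoff, multicasting, scaling laws.
\end{IEEEkeywords}

\section{Introduction}

A video request that is answered by a nearby device occupies the channel for only a few hops. Storing popular files on user devices therefore lets a dense network deliver much more traffic than one with distant sources. The gain depends on how much of the demand the network agrees to serve, because rare files are far away or absent altogether. The basic performance limit is thus a tradeoff between throughput and outage probability. This paper determines that tradeoff for multi-hop delivery.

\subsection{Related Literature}

Without caches, the throughput per user of a random multi-hop network with $N$ users has order $1/\sqrt N$. The upper bound comes from transport capacity \cite{GK,AK}, and the matching scheme from percolation \cite{FDTT}. For single-hop caching networks, the throughput-outage tradeoff was developed for Zipf popularity in \cite{JCM} and for Mandelbrot-Zipf (MZipf) popularity in \cite{LJMS}.

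For multi-hop caching, Gitzenis, Paschos and Tassiulas \cite{GPT}, following \cite{JW}, showed that replica densities proportional to $p_f^{2/3}$ are order-optimal. They found a transition at Zipf factor $3/2$. Their setting is a grid with non-interfering links, centralized placement, unicast delivery and no outage. Related upper bounds appear in \cite{QC}, and hierarchical cooperation on a grid, again without outage, is treated in \cite{LLC}. Jeon et al.\ \cite{Jeon} considered random positions and decentralized caching. For heavy-tailed popularity they obtained the law $\sqrt{S/M}$ up to a subpolynomial factor.

The closest work is that of Lee, Ji and Molisch \cite{LJM}, whose model we use. For Zipf factor $\gamma<1$, their clustering scheme has throughput $\sqrt{S/(\rho M)}$ at outage $e^{-\rho}$. For $\gamma>1$ and plateau factor $q$, it has throughput $\sqrt{S/(\alpha_1q)}$ at outage $\alpha_1^{1-\gamma}$. They state matching outer bounds, and they pose other outage regimes and multicasting as open problems. Later, \cite{LMJ} showed that in single-hop networks the mean throughput grows if short links receive higher rates.

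\subsection{Contributions}

Our main result is the law
\begin{equation}\label{main}
T^*(\eps)\asymp\frac1{L(\eps)+\log(1/\eps)}
\end{equation}
for the rate guaranteed at outage $\eps$, in the precise sense of Theorems 1 and 2. It needs no assumption on the shape of the popularity distribution, and it includes $\eps\to1$. The term $L(\eps)$ is the $2/3$-law of \cite{JW,GPT}. We show that it survives random positions, interference and decentralized caching with no logarithmic loss. We also show that multicasting cannot reduce it. The term $\log(1/\eps)$ is the exact cost of irregularities in the Poisson process.

For MZipf popularity, \eqref{main} improves the scheme of \cite{LJM} by an unbounded factor as $\eps\to0$. For the mean throughput by which \cite{LJM} formally defines performance, we obtain a polynomial improvement, already at fixed outage, with a matching outer bound. Consequently Theorems 4, 5, 9 and 10 of \cite{LJM} do not hold as stated; see Remarks 3 and 4.

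Our scheme combines several known ideas. These are balanced quadtrees \cite{BEG}, powers that grow more slowly than the path loss \cite{HT}, lattice animal estimates \cite{CGGK}, random intermediate destinations \cite{Val}, and routing along a tree of squares \cite{NGS}. We also use the planar flow theorem of \cite{KPR}. The mesh built from them replaces the highways of \cite{FDTT} and fails with probability exponentially small in the inverse rate.

\subsection{Paper Organization}

Sec.~II gives the model. Secs.~III and IV contain the achievable performance and the outer bound. Sec.~V evaluates them for MZipf popularity, Sec.~VI treats the mean throughput, and Sec.~VII concludes. The proofs are in the appendices.

\section{Network Setup}

The users form a Poisson point process (PPP) of density $N\ge1$ in the unit square, and $n$ denotes their number. The library has $M$ files of equal size. Each user independently requests file $f$ with probability $p_f$, where $p_1\ge\dots\ge p_M>0$. The MZipf distribution is the case $p_f\propto(f+q)^{-\gamma}$.

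A cache holds at most $S$ files, where $S\ge1$ is an integer. Caching is decentralized: each user draws its cache from a common law, independently of everything else. We write $P_c(f)$ for the probability that it contains $f$. Every vector with $0\le P_c(f)\le1$ and $\sum_fP_c(f)\le S$ arises in this way \cite{BG}.

In each time slot a transmitter $x$ sends one packet with power $P_x$. User $y$ decodes it if
\[
P_x\chi|x-y|^{-\alpha}\ge\beta\Big(N_0+\sum_{x'\ne x}P_{x'}\chi|x'-y|^{-\alpha}\Big),
\]
where $\alpha>2$ and $\beta>0$. This is the physical model of \cite{LJM} with the link rate normalized to one. Our outer bounds allow arbitrary powers. Our schemes are half-duplex and use powers below a sufficiently large constant. Packets are stored and forwarded without coding, under any schedule, which may depend on positions, caches and requests.

The throughput $T_u$ of user $u$ is the long-run number (lower limit) of distinct requested packets that it obtains per slot, counted up to the link rate $1$. A user that caches its own request may be credited with any $T_u\le1$. As in \cite{LJM}, different users ask for different packets even if they request the same file. When we \emph{allow multicasting}, this assumption is dropped.

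We use two metrics. The outage probability at rate $T$ is
\[
p_o(T)=\E\big[\#\{u:T_u<T\}/n\big],
\]
where the fraction is $1$ if $n=0$. For $0<\eps<1$, the \emph{guaranteed throughput} $T^*(\eps)$ is the supremum of the rates $T$ for which some scheme has $p_o(T)\le\eps$. This describes networks in which all served users get the same rate, as in the scheme of \cite{LJM} and the equal-throughput scenario of \cite{LMJ}. The formal metric of \cite{LJM} is instead the \emph{mean throughput}
\[
\Tu=\E\big[\min_u\E[T_u\mid\text{positions}]\big],
\]
with the minimum taken as $0$ if $n=0$. Under this metric a user is in outage only if $T_u=0$.

Our results are expressed through the quantities
\begin{gather*}
h(x)=\sum_{f\le\min(\lceil x\rceil,M)}p_f,\qquad m_\eps=\min\{m\ge1:h(m)\ge1-\eps\},\\
\Lambda(m)=\frac1{\sqrt S}\Big(\sum_{f\le m}p_f^{2/3}\Big)^{3/2},\qquad L(\eps)=\Lambda(m_\eps),\qquad
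\eps_0(N)=\min_{P_c}\sum_fp_fe^{-NP_c(f)}.
\end{gather*}
The last one is the smallest probability that a requested file is cached nowhere; compare Lemma 1 of \cite{LJM}. We have
\begin{equation}\label{basic}
h(ax)\le\lceil a\rceil h(x),\qquad \eps_0(N)\ge e^{-N},\qquad 1-\eps_0(N)\le h(NS).
\end{equation}
The third inequality holds because the numbers $1-e^{-NP_c(f)}$ lie in $[0,1]$ and sum to at most $NS$.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\alpha$ and $\beta$ unless we say otherwise. We write $x\asymp y$ if $cy\le x\le Cy$.

\section{Achievable Throughput-Outage Performance}

\subsection{Achievable Caching and File Delivery Scheme}

Choose $J$ with $4^J\le N<4^{J+1}$ and magnify the network to side $2^J$. The user density becomes $\lambda\in[1,4)$. Repeated subdivision into four gives the \emph{dyadic squares}, of sides $2^J,\dots,2,1$. We write $\ell(Q)$ for the side of $Q$ and $|Q|$ for its area. Two squares \emph{touch} if their closures meet.

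\emph{The mesh.} Given a nonempty set of users, called relays, we partition the network from the top down. The whole network is \emph{present}. A present square of side at least $2$ is \emph{split} if each of its four children contains a relay and all dyadic squares of the same side touching it are present. The children of a split square are present. The present squares that are not split are the \emph{cells}. Each cell contains a relay, and we designate one.

{\em Lemma 1:} The sides of touching cells differ by at most a factor of $2$. All ordered pairs $(A,B)$ of equal or touching cells can simultaneously be given rate $c$. This rate can be divided at will among links from users in $A$ to users in $B$.
\begin{proof}See Appendix A.\end{proof}

Call a dyadic square $Q$ \emph{$t$-regular} if the following holds. Every family of $j$ cells that is connected under touching, and has a member overlapping $Q$, has area at most $C_1(j+t)$. Here $C_1$ is a large absolute constant.

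{\em Lemma 2:} Let the relays form a PPP of density at least $1/3$, and let $t\ge\ell(Q)$. The probability that relays exist and $Q$ is not $t$-regular is at most $e^{-t}$.
\begin{proof}See Appendix B.\end{proof}

A cell overlapping a $t$-regular square $Q$ has area at most $C_1(1+t)$. Hence $Q$ is a union of cells if $\ell(Q)\ge t/2$ and $t$ is large. In that case, or if $Q$ is the whole network, let $G_Q$ be the planar graph on the cells of $Q$ in which cells sharing a boundary segment are adjacent.

{\em Lemma 3:} Let $Q$ be a $t$-regular union of cells with $\ell(Q)\le t$. Let $\nu$ be a measure on $Q$ with no mass on grid lines, such that $\nu(E)\le\varphi(1+|E|/t)$ for all dyadic $E\subseteq Q$. Then $\nu(A)\le C\varphi$ for every cell $A$. Moreover, there are random paths $\Pi(A,B)$ in $G_Q$, joining $A$ to $B$, such that every edge $e$ satisfies
\[
\sum_{A,B}\nu(A)\frac{|B|}{|Q|}\Prob\big(e\in\Pi(A,B)\big)\le C\varphi .
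\]
\begin{proof}See Appendix C.\end{proof}

\emph{Caching.} Fix $\eps$ and put $m=m_\eps$. Divide files $1,\dots,m$ into $G=\lceil m/S\rceil$ groups of consecutive files, all but the last of size $S$. Let $w_g$ be the request probability of group $g$, and let $Z=\sum_gw_g^{2/3}$. Let $P_c^*$ attain $\eps_0(N/24)$; by rearrangement we may take it nonincreasing. Each user stores at most one group, choosing $g$ with probability
\begin{equation}\label{policy}
d_g=\frac14\Big(\frac{w_g^{2/3}}Z+w_g+\frac1G+\frac12P_c^*\big((g-1)S+1\big)\Big).
\end{equation}
These probabilities sum to at most $1$, because $\sum_gP_c^*((g-1)S+1)\le1+S^{-1}\sum_fP_c^*(f)\le2$.

\emph{Delivery.} Each user draws a uniform color in $\mathbb Z_3$, and time is shared among three phases. In phase $i$, the users of color $i$ are the requesters, those of color $i+1$ are the holders, and those of color $i+2$ are the relays. Requests for files $f>m$ are refused. Any other request is assigned a source, namely a holder of its group in the smallest dyadic square that contains both the requester and such a holder. If no holder exists, the request is missed. Requests in overloaded or irregular squares are then dropped. The rest are routed up and down the tree of dyadic squares by Lemma 3. Appendix D gives the dropping rules and the routes.

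\subsection{Throughput-Outage Performance}

{\em Theorem 1:} The following hold for all $N,M,S$ and every popularity distribution.
\begin{enumerate}
\item[(a)] If $\delta\ge10\,\eps_0(N/24)$ and $\eps+\delta<1$, then
\[
T^*(\eps+\delta)\ge\frac c{L(\eps)+\log(2/\delta)}.
\]
\item[(b)] If $m_\eps\le\lceil N\rceil S$, which by \eqref{basic} holds whenever $\eps\ge\eps_0(N)$, then
\[
T^*\big(1-c(1-\eps)\big)\ge\frac c{1+L(\eps)}.
\]
\end{enumerate}
\begin{proof}See Appendix D.\end{proof}

{\em Remark 1:} A clustering scheme makes every request travel across a cluster large enough to keep the outage small. Here each request travels only as far as it needs to, so the throughput is set by the mean distance. Part (a) is suited to small outage, and part (b) to outage near one.

\section{Outer Bound of the Throughput-Outage Performance}

Put $\kappa=1+2^\alpha/\beta$. Lengths in this section refer to the unit square.

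{\em Lemma 4:} In one slot, at most $\kappa$ distinct transmitters are decoded over links of length at least $s$ by receivers lying in a given set of diameter at most $s$.

For a user $u$ requesting $f$, let $\rho_u$ be the distance to the nearest user that either caches $f$ or is another requester of $f$. If $u$ caches $f$ itself, then $\rho_u=0$.

{\em Lemma 5:} For every realization and every schedule, even if multicasting is allowed,
\[
\sum_{u:T_u>0}T_u\rho_u\le30\kappa\sqrt n .
\]
\begin{proof}Both lemmas are proved in Appendix E.\end{proof}

{\em Theorem 2:} The following hold for all $N,M,S$ and every popularity distribution.
\begin{enumerate}
\item[(a)] $T^*(\eps)\le C/(1+L(\eps))$. This remains true if multicasting is allowed and the caches are filled centrally, with knowledge of the positions but not of the requests.
\item[(b)] If $\tau=1-h(S)>0$, then $T^*(\eps)\le C\log(2S/\tau)/\log(1/\eps)$.
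\item[(c)] If $\eps<\eps_0(N)$, then $T^*(\eps)=0$.
\end{enumerate}
\begin{proof}See Appendix F.\end{proof}

{\em Corollary 1:} If $\tau>0$ and $20\,\eps_0(N/24)\le\eps\le1/2$, then
\[
\frac c{L(\eps/2)+\log(1/\eps)}\le T^*(\eps)\le\frac{C\log(2S/\tau)}{L(\eps)+\log(1/\eps)}.
\]
\begin{proof}Apply Theorem 1(a) with both parameters equal to $\eps/2$, and Theorem 2.\end{proof}

{\em Remark 2:} The factor $\log(2S/\tau)$ is bounded when $S$ is fixed, as in \cite{LJM}, and a single cache cannot capture almost all of the demand. Theorem 2(a) shows that multicasting gives no order gain while $L(\eps)$ dominates $\log(1/\eps)$, and in particular none at fixed outage. The reason is that a requester helps other users no more than a replica would. Each user makes one request, so multicasting is worth about one extra file per cache.

\section{Main Results for MZipf Distributions}

Fix $\gamma\ge0$ and $S$; constants in the MZipf corollaries may depend on them. Let $M>S$, $0\le q\le M$ and $\bar q=q+1$. The Zipf distribution is the case $q=0$.

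{\em Corollary 2:} (a) Let $20\,\eps_0(N/24)\le\eps\le1/2$. If $\gamma=1$, put $R=1+M/\bar q$ and assume also that $10\,\eps_0(N/24)\le1/\log R$. If $\gamma>1$, put $K=\min(M,\bar q\,\eps^{-1/(\gamma-1)})$. Then \eqref{main} holds, with
\[
L(\eps)\asymp
\begin{cases}
\sqrt{M/S},&\gamma<1,\\
\sqrt{\bar q/S}\;R^{(1-\eps)/2}/\log R,&\gamma=1,\\
\sqrt{\bar q/S}\;(K/\bar q)^{3/2-\gamma},&1<\gamma<3/2,\\
\sqrt{\bar q/S}\;\log^{3/2}(1+K/\bar q),&\gamma=3/2,\\
\sqrt{\bar q/S},&\gamma>3/2.
\end{cases}
\]
(b) Let $\gamma\ne1$, $\eps=1-\eta\ge1/2$ and $\eps_0(N/24)\le1/40$. Then
\[
\frac1{T^*(\eps)}\asymp1+\eta\sqrt{K'/S},\qquad
K'=\begin{cases}\max\big(\eta\,\bar q^{\gamma}M^{1-\gamma},\ \eta^{1/(1-\gamma)}M\big),&\gamma<1,\\ \eta\,\bar q,&\gamma>1.\end{cases}
\]
\begin{proof}See Appendix G.\end{proof}

Uniform caching gives $\eps_0(N)\le e^{-NS/M}$. So the condition $20\,\eps_0(N/24)\le\eps$ holds if $NS\ge24M\log(20/\eps)$.

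{\em Remark 3:} At fixed outage, Corollary 2 confirms the orders $\sqrt{S/M}$ and $\sqrt{S/q}$ of \cite{LJM} for the guaranteed throughput. At vanishing outage it exceeds the outer bounds stated there.

For $\gamma<1$ and outage $e^{-\rho}$, the throughput stays at $\sqrt{S/M}$ for all $\rho\le c\min(\sqrt M,N/M)$. This is a gain of $\sqrt\rho$. For $\gamma>1$ and outage $\alpha_1^{1-\gamma}$, suppose that $\alpha_1\bar q\le M$ and that the term $L$ dominates. The gain is then $\alpha_1^{\gamma-1}$ if $\gamma<3/2$, and $\sqrt{\alpha_1}$ if $\gamma>3/2$. Thus the transition at $3/2$ found in \cite{GPT} persists with outage.

The gap in Appendix J of \cite{LJM} is the step from a bound on the mean source distance to a bound of the same order for all users not in outage. A mean does not control a vanishing fraction of the users in this way.

\section{Main Results for the Mean Throughput}

Define
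\[
\Tm=\sup_{1\le r\le\sqrt N}\min\{h(Sr^2),\,1/r\}.
\]

{\em Theorem 3:} The following hold for every popularity distribution.
\begin{enumerate}
\item[(a)] Every scheme has $\Tu\le C\,\Tm$, whatever its outage probability, even if multicasting is allowed.
\item[(b)] For $N\ge C$, some scheme has $\Tu\ge c\min(\Tm,1/\log N)$ and outage probability at most $\eps_0(N/2)$.
\item[(c)] If the minimum over users in $\Tu$ is replaced by their average, the largest achievable value has order $\Tm$ for all $N$.
\end{enumerate}

{\em Corollary 3:} In the setting of Sec.~V, with $M\le NS$,
\[
\Tm\asymp\begin{cases}
\min\Big\{(S/M)^{\frac{1-\gamma}{3-2\gamma}},\ \big(S/(\bar q^{\gamma}M^{1-\gamma})\big)^{1/3}\Big\},&\gamma<1,\\
(S/\bar q)^{1/3},&\gamma>1.
\end{cases}
\]
\begin{proof}Both statements are proved in Appendix H.\end{proof}

{\em Remark 4:} Suppose that $\Tm\le1/\log N$. For MZipf popularity this holds once $M$ (if $\gamma<1$) or $q$ (if $\gamma>1$) exceeds a suitable power of $\log N$. Then $\Tm$ is the optimal order of $\Tu$, and it is attained with essentially the least possible outage. So this metric has no throughput-outage tradeoff. Its optimal order is at least $(S/M)^{1/3}$ for $\gamma<1$, and it equals $(S/\bar q)^{1/3}$ for $\gamma>1$, whereas \cite{LJM} states the exponent $1/2$. As in the single-hop scheme of \cite{LMJ}, the gain comes from serving nearby requests at full rate.

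{\em Remark 5:} The term $1/\log N$ cannot simply be deleted from Theorem 3(b). For uniform popularity with $M=S\lceil\log^2N\rceil$ we have $\Tm\asymp(\log N)^{-2/3}$, while every scheme has $\Tu\le C/\log N$. This is shown at the end of Appendix H.

\section{Conclusions}

The guaranteed throughput of an uncoded multi-hop caching network is governed by the transport cost $L(\eps)$, the irregularity cost $\log(1/\eps)$ and the storage limit $\eps_0(N)$. This describes the outage regimes left open in \cite{LJM}, and it shows that multicasting does not reduce the transport cost. The mean throughput follows the different law $\Tm$.

Three questions are not settled here. We have not determined the mean throughput of the worst user when $\Tm\gg1/\log N$. When $\log(1/\eps)$ dominates, we have not determined the effect of multicasting or of an unbounded ratio $S/\tau$. Finally, our outer bounds do not cover coding across files or cooperative transmission.

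\appendices

\section{Proof of Lemma 1}

Suppose that cells $A,B$ touch and $\ell(B)\le\ell(A)/4$. The parent of $B$ is split, and it touches a dyadic square of its own size lying properly inside $A$. That square is present, so $A$ is split, a contradiction. It follows that the open $\ell(A)/2$-neighborhood of $A$ is covered by $A$ and at most $12$ cells touching it. Hence cells $A',B$ that do not touch are at distance at least $\max(\ell(A'),\ell(B))/2$.

In each slot, every cell $A$ is on independently with probability $\zeta$. If it is on, it picks one of $13$ labels uniformly, with one label assigned to each cell $B$ equal to or touching $A$. It then uses a link from $A$ to $B$, drawn according to the desired division, with power $P_0|A|/4^J\le P_0$.

We measure received powers in units of $P_0\chi2^{J(\alpha-2)}$. Consider such a link, with receiver $y\in B$. Its length is at most $5\ell(B)$ and $|A|\ge|B|/4$, so its signal is at least $c\,\ell(B)^{2-\alpha}$. Since $\ell(B)\le2^J$, this exceeds $2\beta$ times the noise when $P_0$ is a large constant.

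With probability at least $1-13\zeta$, no cell other than $A$ that equals or touches $B$ is on. If $A'$ does not touch $B$ and $x',z\in A'$, then $|z-y|\le|x'-y|+\sqrt2\,\ell(A')\le4|x'-y|$. The expected interference from all such cells is therefore at most
\[
\zeta4^\alpha\int_{|z-y|\ge\ell(B)/2}|z-y|^{-\alpha}\,dz\le C\zeta\,\ell(B)^{2-\alpha}.
\]
By Markov's inequality, for a small constant $\zeta$ the link succeeds with probability at least $1/2$. Failed packets are sent again. By the law of large numbers, every pair obtains rate at least $\zeta/26$.

\section{Proof of Lemma 2}

Let $\mathcal D$ be the graph on all dyadic squares in which two squares are adjacent if they touch and their sides differ by at most a factor of $2$. Its degrees are at most $28$. Hence a given vertex lies in at most $(28e)^s$ connected sets of size $s$, and each of these has $2^s$ subsets. A region of area at least $18s+6t$ has no relay with probability at most $e^{-6s-2t}$. So the following holds except with probability
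\[
|Q|\sum_{s\ge1}(56e)^se^{-6s-2t}\le t^2e^{-2t}\le e^{-t}.
\]
$(*)$ In every connected set of $s$ vertices that contains a unit square of $Q$, the relay-free members cover an area less than $18s+6t$.

Next, let $Q_0$ be an unsplit dyadic square of side at least $2$. If it has no relay-free child, then some square of the same side equal to or touching it is not present. The parent $Q_1$ of that square is unsplit, touches $Q_0$, and has twice its side. This step cannot be taken from the whole network. Iterating, we get a chain $Q_0,\dots,Q_i$ and a relay-free child $E$ of $Q_i$, which we call a witness for $Q_0$. The sides in the chain sum to at most $4\ell(E)$. So $Q_0$ lies in the square concentric with $E$ of side $9\ell(E)$.

Let $\Gamma$ be a connected family of $j$ cells, one of which, $A$, overlaps $Q$. Choose a witness for each member of side at least $2$. Let $E_1,E_2,\dots$ be the distinct maximal witnesses. There are at most $j$ of them, and they have disjoint interiors. With $a=\sum_i|E_i|$, the area of $\Gamma$ is at most $j+81a$.

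Add to $\Gamma$ each $E_i$ and its chain, and also the nested dyadic squares from a unit square of $A\cap Q$ up to $A$. By Lemma 1 the resulting set is connected in $\mathcal D$. Its size is
\[
s\le j+2\sum_i\big(1+\log_2\ell(E_i)\big).
\]
Since $36(1+\log_2\ell)\le\ell^2/2+C$, property $(*)$ gives $a\le a/2+Cj+6t$. Thus $\Gamma$ has area at most $C_1(j+t)$.

\section{Proof of Lemma 3}

A cell of $Q$ has area at most $C_1(1+t)$, which gives $\nu(A)\le C\varphi$. For the paths we use the following theorem, in which $\partial U$ is the set of edges leaving $U$.

{\em Theorem A.1 (Klein, Plotkin and Rao \cite{KPR}):} Let a connected planar graph have vertex weights $\omega\ge0$ with $\omega(U)\omega(U^c)\le\Phi|\partial U|$ for every vertex set $U$. Then flows of value $\omega(A)\omega(B)$ between all pairs $A,B$ can be routed simultaneously with load at most $C\Phi$ on every edge, where $C$ is absolute.

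This is the product-demand form of their theorem. It follows from the uniform-demand form by attaching pendant vertices through edges of very large capacity.

Let $\omega$ be $\nu$ plus $\varphi(1/|Q|+1/t)$ times area. Then $\omega(E)\le2\varphi(1+|E|/t)$ for dyadic $E\subseteq Q$. The added measure has at least half of the total mass, so
\[
\nu(A)|B|/|Q|\le2\,\omega(A)\omega(B)/\omega(Q).
\]
By Theorem A.1, it suffices to prove
\begin{equation}\label{cut}
\omega(U)\omega(U^c)\le C\varphi\,\omega(Q)\,|\partial U| .
\end{equation}
If $U$ has components $U_i$, then $|\partial U|=\sum_i|\partial U_i|$ and $\omega(U)\omega(U^c)\le\sum_i\omega(U_i)\omega(U_i^c)$. We apply this reduction to $U$, and then to the complement of each component. It lets us assume that both $U$ and $U^c$ are connected and nonempty.

The closed regions formed by $U$ and $U^c$ are connected and cover $Q$. Since a square is unicoherent, their intersection $I$ is connected. It is the union of the $j=|\partial U|$ boundary segments that correspond to the cut edges. Each segment is a full side of one of its two cells. Choosing such a cell for each segment gives a connected family of at most $j$ cells, each chosen at most four times. By regularity and the Cauchy-Schwarz inequality, $I$ has length
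\[
d\le4\sqrt{C_1j(j+t)}.
\]
Put $d'=\min(d,\ell(Q))\ge1$. Then $d'^2\le Cjt$: this follows from the last display if $j\le t$, and from $d'\le t$ otherwise.

If $d<\ell(Q)$, the complement in $Q$ of the bounding box of $I$ is connected and misses $I$. So one of the two regions lies in that box. In all cases, one region is covered, up to grid lines, by four dyadic squares of side at most $2d'$. Hence
\[
\min\{\omega(U),\omega(U^c)\}\le C\varphi(1+d'^2/t)\le C\varphi j,
\]
which implies \eqref{cut}.

\section{Proof of Theorem 1}

Let $k\ge L(\eps)$ exceed a large constant, and put $\bar h=h(m)=\sum_gw_g$. For $g\ge2$ we have $w_g\le Sp_f$ for every $f$ in group $g-1$. Hence
\[
Z\le1+S^{-1/3}\sum_{f\le m}p_f^{2/3}\le2k^{2/3},
\]
and \eqref{policy} gives
\begin{equation}\label{transport}
\sum_gw_g/\sqrt{d_g}\le2Z^{3/2}\le6k .
\end{equation}

Fix a phase. The requesters of group $g$ form a PPP of density $a_g=\lambda w_g/3$. Its holders form a PPP of density $b_g=\lambda d_g/3\ge a_g/4$. The relays have density $\lambda/3$. All these processes are independent. Ties between sources are broken independently of the relays. The \emph{endpoints} of an assigned request are its requester and its source. Sums over $\ell$ below run over powers of two.

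\emph{Step 1: Requests crossing a square.} Let $Q$ be dyadic with side $\ell$. Let $X(Q)$ be the number of assigned requests with exactly one endpoint in $Q$. For a dyadic square $E$, let $V_g(E)$ be the number of requests for $g$ made in $E$ if $E$ has no holder of $g$, and $0$ otherwise. Let $\mathcal S(Q)$ consist of the siblings of $Q$ and of its ancestors. These squares are disjoint from each other and from $Q$, and there are at most three of each side $\ell'\ge\ell$.

A request made in $Q$ has its source outside only if $Q$ has no holder of its group. A request made outside $Q$ has its source in $Q$ only if it is made in a member of $\mathcal S(Q)$ with no such holder. Thus $X(Q)\le\sum_gX_g$, where the variables
\[
X_g=V_g(Q)+\one\{Q\text{ has a holder of }g\}\sum_{E\in\mathcal S(Q)}V_g(E)
\]
are independent. Set $\theta=\log(9/8)$. Since $a_g/8\le b_g/2$,
\[
\E e^{\theta V_g(E)}-1=e^{-b_g|E|}\big(e^{a_g|E|/8}-1\big)\le a_g|E|e^{-b_g|E|/2}.
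\]
The sum of the right side over $E\in\mathcal S(Q)$ is at most $C(a_g/b_g)e^{-b_g\ell^2/4}$, which is bounded by a constant. By independence, $\E\exp(\theta\sum_{E\in\mathcal S(Q)}V_g(E))-1$ obeys a bound of the same form. The indicator in $X_g$ is independent of this sum and has mean at most $b_g\ell^2$. The two terms of $X_g$ are never both nonzero. Therefore
\[
\sum_g\big(\E e^{\theta X_g}-1\big)\le\mu_\ell:=C\ell^2\sum_ga_ge^{-b_g\ell^2/4}.
\]
Using $\sum_\ell\ell e^{-b\ell^2/4}\le C/\sqrt b$ and \eqref{transport}, we get
\begin{equation}\label{mu}
\mu_\ell\le C\bar h\ell^2,\qquad\sum_\ell\mu_\ell/\ell\le Ck .
\end{equation}

\emph{Step 2: Dropping rules.} Let $W=\sum_iW_i$ have independent nonnegative terms with $\sum_i(\E e^{\theta W_i}-1)\le\mu$. The inequality $ye^{y/2}\le e^y-1$ gives $\E[We^{\theta W/2}]\le\mu e^\mu/\theta$. Hence
\begin{equation}\label{tail}
\E\big[W\one\{W>2(\mu+s)/\theta\}\big]\le\mu e^{-s}/\theta .
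\end{equation}
This applies to $\sum_gX_g$ with $\mu=\mu_\ell$. It also applies, with $\mu=2\bar h\ell^2$, to the number $Y(Q)$ of requests for files $f\le m$ made in $Q$. Indeed, $Y(Q)$ is a sum of independent Poisson variables with arbitrarily small means. Put
\[
s_\ell=\sqrt{k\max(k,\ell)},\qquad\xi_\ell=2(\mu_\ell+s_\ell)/\theta,\qquad\xi'_\ell=2(2\bar h\ell^2+s_\ell)/\theta .
\]
Call the largest dyadic squares of side at most $k$ \emph{blocks}. If there is no relay, drop all requests. Otherwise apply the following rules to every dyadic $Q$, of side $\ell$.
\begin{enumerate}
\item If $X(Q)>\xi_\ell$, drop the requests counted by $X(Q)$.
\item If $Y(Q)>\xi'_\ell$, drop the requests counted by $Y(Q)$.
\item If $Q$ contains a block and is not $\max(k,\ell)$-regular, drop the requests with an endpoint in $Q$.
\end{enumerate}
There are at most $N/\ell^2$ squares of side $\ell$. By \eqref{mu} and \eqref{tail}, the first two rules drop at most $C\bar hN\sum_\ell e^{-s_\ell}$ requests in expectation. The relays are independent of the endpoints. So by Lemma 2 the third rule drops at most $2\bar hN\sum_\ell e^{-\max(k,\ell)}$ in expectation. Over the three phases, the expected number dropped by the three rules is at most
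\begin{equation}\label{dropped}
C\bar hNe^{-k/2}.
\end{equation}

\emph{Step 3: Routing.} Consider a remaining request and the path in the dyadic tree between the blocks of its endpoints. By rule 3, every square on this path is regular and is a union of cells. For each packet, choose an independent uniform point $z_Q$ in each square $Q$ on the path. Join each endpoint to the point chosen in its block, using Lemma 3 in that block. Join $z_Q$ to $z_{Q^+}$ whenever $Q$ and its parent $Q^+$ are both on the path, using Lemma 3 in $Q^+$. Packets follow the resulting walk through the designated relays, with one extra hop at each end.

In a block, let $\nu$ count the endpoints of the remaining requests. For a dyadic subsquare $E$ of side $\ell$, rules 1 and 2 give
\[
\nu(E)\le2\xi'_\ell+\xi_\ell\le C(|E|+k).
\]
So Lemma 3 applies with $t=k$ and $\varphi=Ck$. It bounds both the edge loads and the number of endpoints in each cell by $Ck$.

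At most $\xi_\ell$ requests use the step between a square $Q$ of side $\ell$ and its parent. For these, apply Lemma 3 with $t=2\ell$, with $\varphi=2\xi_\ell/\ell$, and with $\nu$ equal to $\xi_\ell$ times the uniform law on $Q$.

An edge lies in at most one square of each side. By \eqref{mu}, its total load is at most
\[
Ck+C\sum_{\ell>k/2}\xi_\ell/\ell\le Ck .
\]
By Lemma 1, every remaining request is served at rate $c/k$.

\emph{Step 4: Outage.} For $f$ in group $g$, we have $d_g\ge P_c^*(f)/8$. A request for $f$ is therefore missed with probability $e^{-Nd_g/3}\le e^{-NP_c^*(f)/24}$. Its phase has no relay with probability $e^{-N/3}$. Given $n\ge1$, the expected fraction of refused requests is $1-\bar h\le\eps$. Also $\Prob(n<N/2)\le e^{-N/8}$, and $1/n\le2/N$ outside this event. By \eqref{dropped} and \eqref{basic},
\begin{align*}
p_o(c/k)&\le\eps+e^{-N/8}+2\big(\eps_0(N/24)+e^{-N/3}+Ce^{-k/2}\big)\\
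&\le\eps+5\eps_0(N/24)+Ce^{-k/2}.
\end{align*}
Taking $k=C(L(\eps)+\log(2/\delta))$ proves (a).

For (b), take $k=C(1+L(\eps))$. Now $G\le2N$, so $Nd_g/3\ge1/24$ for all $g$. The number $n_s$ of served users satisfies
\[
\E n_s\ge\bar hN\big[(1-e^{-1/24})(1-e^{-1/3})-Ce^{-k/2}\big]\ge c\bar hN .
\]
Only users requesting a file $f\le m$ are served, so $\E[n_sn]\le\bar h\,\E n^2\le2\bar hN^2$. By the Cauchy-Schwarz inequality,
\[
\E[n_s/n;\,n\ge1]\ge(\E n_s)^2/\E[n_sn]\ge c\bar h\ge c(1-\eps).
\]

\section{Proofs of Lemmas 4 and 5}

For Lemma 4, take one link $(x_i,y_i)$ for each of $j$ such transmitters. Let link $1$ have the smallest received power. Since $|x_i-y_1|\le2|x_i-y_i|$, the interference at $y_1$ is at least $(j-1)2^{-\alpha}$ times its signal. Hence $j\le\kappa$. The case $s=0$ shows that a single receiver decodes at most $\kappa$ packets per slot.

For Lemma 5, consider the users with $T_u>0$ and $\rho_u>0$. Let $B_u$ be the open disc of radius $\rho_u/2$ about $u$. It contains no copy of the file requested by $u$. The discs of users requesting the same file are disjoint.

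Suppose that $x$ transmits a packet of the file requested by $u$. Define its \emph{progress for $u$} as the largest value of $\min(|x-y|,\rho_u/2)$ over the receivers $y\in B_u$ that decode it, or $0$ if there are none. Every packet delivered to $u$ starts outside $B_u$. The hops after its last node outside $B_u$ have total length at least $\rho_u/2$. They therefore make total progress at least $\rho_u/2$ for $u$.

Fix a slot and $0<s\le1$, and count the pairs $(x,u)$ with progress at least $s$. There are at most $\kappa n$, since each receiver decodes at most $\kappa$ packets and lies in at most one disc for each file.

For a second bound, partition the network into at most $6/s^2$ squares of diameter at most $s$. By Lemma 4, at most $\kappa$ transmitters are decoded in each square over links of length at least $s$. Each of them sends a packet of a single file. By comparing areas, at most $9$ disjoint discs of radius at least $s$ meet the square. So there are at most $54\kappa/s^2$ pairs.

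Progress never exceeds $1$. The total progress in the slot is thus at most
\[
\int_0^\infty\kappa\min(n,54/s^2)\,ds=2\kappa\sqrt{54n}.
\]
Averaging over time gives $\sum_uT_u\rho_u/2\le2\kappa\sqrt{54n}$, which proves the lemma.

\section{Proof of Theorem 2}

\emph{Part (a).} Condition on $n\ge1$. Let $u$ be a uniformly random user, and put $D=1+\sqrt n\,\rho_u$, with $D=\infty$ if $\rho_u$ is undefined. Lemma 5 and $T_u\le1$ give
\begin{equation}\label{TD}
\E[T_uD;\,T_u>0]\le C .
\end{equation}

For each user $v$, let $W_v$ be the supremum over $s\ge1$ of $s^{-2}$ times the number of users within distance $s/\sqrt n$ of $v$. Given the position of $v$, the number $Y_i$ of other users within $2^i/\sqrt n$ has mean and variance at most $\pi4^i$. Hence
\[
\E W_v\le4\Big(1+\pi+\sum_{i\ge0}4^{-i}\,\E\big|Y_i-\E[Y_i\mid v]\big|\Big)\le C .
\]
Put $\sigma_f=\pi p_f+n^{-1}\E\sum_{v\text{ caches }f}W_v$. Positions and caches are independent of the requests, and $D\ge1$. A union bound over the holders and the other requesters of $f$ gives
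\begin{equation}\label{near}
\Prob(D\le s\mid u\text{ requests }f)\le\sigma_fs^2\quad(s>0),\qquad\sum_f\sigma_f\le CS .
\end{equation}
This does not use decentralized caching.

Suppose that $p_o(T)\le\eps$ with $T>0$. For some $n\ge1$ the conditional outage probability is at most $\eps$, and we fix this $n$. Let $x_f=\Prob(T_u\ge T\mid u\text{ requests }f)$, so that $\sum_fp_fx_f\ge1-\eps$. By \eqref{TD}, \eqref{near} and H\"older's inequality,
\[
\frac CT\ge\sum_fp_f\int_0^\infty(x_f-\sigma_fs^2)^+ds
=\frac23\sum_f\frac{p_fx_f^{3/2}}{\sqrt{\sigma_f}}
\ge\frac c{\sqrt S}\Big(\sum_fp_f^{2/3}x_f\Big)^{3/2}.
\]
If $m_\eps=1$, then $L(\eps)\le1$, and the claim follows from $T\le1$. Otherwise put $m=m_\eps-1$, so that $\sum_fp_fx_f>h(m)$. Every term of
\[
\sum_f\big(x_f-\one\{f\le m\}\big)\,p_f\,\big(p_f^{-1/3}-p_m^{-1/3}\big)
\]
is nonnegative. Therefore
\[
\sum_fp_f^{2/3}x_f\ge\sum_{f\le m}p_f^{2/3}\ge\frac12\sum_{f\le m_\eps}p_f^{2/3}.
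\]
Thus $TL(\eps)\le C$. Together with $T\le1$, this proves (a).

\emph{Part (b).} Let $0<T\le1$ and $j=\lfloor\kappa/T\rfloor+1$. It suffices to show that $p_o(T)\ge(\tau/2S)^{Cj}$. If $N<j$, this follows from $\Prob(n=0)=e^{-N}$.

Otherwise put $r=\frac16\sqrt{j/N}$, and pack at least $N/(4j)$ disjoint discs of radius $3r$ into the network. Call a disc an \emph{island} if it contains exactly $j$ users, all within $r$ of its center. This has probability
\[
e^{-\pi j/4}(\pi j/36)^j/j!\ge e^{-Cj}.
\]
By Lemma 4 with $s=2r$, at most $\kappa$ packets per slot enter an island. Call an island \emph{starved} if none of the files requested in it is cached in it. The throughputs in a starved island sum to at most $\kappa<jT$, so one of its users is in outage.

To bound the probability of starvation, form a random set $\mathcal A$ by including each file independently with probability $1/(2S)$. Let $\psi(\mathcal A)$ be the probability that a user requests a file of $\mathcal A$ and caches none of $\mathcal A$. For every $\mathcal A$, an island is starved with probability at least $\psi(\mathcal A)^j$. A request lies outside the user's own cache with probability at least $\tau$, so
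\[
\E\psi(\mathcal A)\ge\frac\tau{2S}\Big(1-\frac1{2S}\Big)^S\ge\frac\tau{4S}.
\]
By Jensen's inequality, an island is starved with probability at least $(\tau/4S)^j$.

Given that a disc is a starved island, the mean of $n$ is at most $j+N\le2N$. The mean of $1/n$ is then at least $1/(2N)$. Summing over the discs,
\[
p_o(T)\ge\frac1{8j}\,e^{-Cj}\Big(\frac\tau{4S}\Big)^j\ge\Big(\frac\tau{2S}\Big)^{Cj}.
\]

\emph{Part (c).} Given $n$, file $f$ is cached nowhere with probability $(1-P_c(f))^n$. The mean of this is $e^{-NP_c(f)}$, so $p_o(T)\ge\eps_0(N)$ for every $T>0$.

\section{Proof of Corollary 2}

Since $p_1\le(S+1)^\gamma p_{S+1}$, we have $h(S)\le S(S+1)^\gamma\tau$. Thus $\tau\ge c$. The estimates below come from comparing sums with integrals, using $q\le M$.

\emph{Case $\gamma<1$.} For $0\le a<1$ we have $\sum_{f\le m}(f+q)^{-a}\asymp m(m+q)^{-a}$. Hence
\begin{equation}\label{hlow}
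h(m)\asymp\min\Big\{\Big(\frac mM\Big)^{1-\gamma},\frac m{\bar q^\gamma M^{1-\gamma}}\Big\},\qquad\Lambda(m)\asymp h(m)\sqrt{m/S}.
\end{equation}
For $\eps\le1/2$ this gives $m_\eps\asymp M$ and $L(\eps)\asymp\sqrt{M/S}$.

\emph{Case $\gamma>1$.} The normalizing sum has order $\bar q^{1-\gamma}$, and
\begin{equation}\label{hhigh}
h(m)\asymp\min(1,m/\bar q),\qquad1-h(m)\le C\big(\bar q/(m+\bar q)\big)^{\gamma-1}.
\end{equation}
The second bound is sharp in order for $m\le M/2$. So $m_\eps\asymp K$ for $\eps\le1/2$. For $m\ge c\bar q$, the sum $\sum_{f\le m}(f+q)^{-2\gamma/3}$ has order $m^{1-2\gamma/3}$, $\log(1+m/\bar q)$ or $\bar q^{1-2\gamma/3}$, according as $\gamma$ is below, equal to or above $3/2$. This gives the stated values of $L(\eps)$.

In both cases $L(\eps/2)\asymp L(\eps)$, so Corollary 1 gives (a).

\emph{Case $\gamma=1$.} Here $\sum_{f\le m}(f+q)^{-1}$ equals $\log(1+m/\bar q)+O(1)$, and it has the same order as this logarithm. For $\eps\le1/2$ we get $m_\eps\asymp\bar qR^{1-\eps}$ and $L(\eps)\asymp\sqrt{m_\eps/S}/\log R$. Put $\delta=\min(\eps/2,1/\log R)$. Then $L(\eps-\delta)\asymp L(\eps)$ and $\log(2/\delta)\le C(L(\eps)+\log(1/\eps))$. Theorem 1(a), applied to $\eps-\delta$ and $\delta$, and Theorem 2 give (a).

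\emph{Part (b).} By \eqref{hlow} and \eqref{hhigh}, $m_\eps\asymp\max(1,K')$ and $L(\eps)\asymp h(m_\eps)\sqrt{m_\eps/S}$. If $m_\eps\ge2$, then $\eta\le h(m_\eps)\le2\eta$. Thus
\[
1+L(\eps)\asymp1+\eta\sqrt{K'/S},
\]
and Theorem 2(a) gives the upper bound on $T^*(\eps)$. The right side changes by a constant factor when $\eta$ does. So Theorem 1(b) gives the lower bound when $\eta$ is below a small constant. For larger $\eta$, use $T^*(\eps)\ge T^*(1/2)$ and part (a).

\section{Proofs of Theorem 3, Corollary 3 and Remark 5}

\emph{Part (a).} We bound the average of $T_u$ over the users, which dominates the minimum. For $r\ge1$, \eqref{TD}, \eqref{near} and \eqref{basic} give
\[
\E T_u\le\sum_fp_f\min(1,\sigma_fr^2)+C/r\le C\big(h(Sr^2)+1/r\big).
\]
Also $\E T_u\le1-\eps_0(N)\le h(NS)$. If $h(NS)\le1/\sqrt N$, then $h(NS)\le\Tm$ and we are done.

Otherwise let $r\ge1$ be the smallest number of the form $2^{-i}\sqrt N$ with $h(Sr^2)\ge1/r$. Then $\Tm\ge1/r$. Either $r<2$, or $h(Sr^2)\le4h(Sr^2/4)<8/r$. In both cases $\E T_u\le C/r\le C\,\Tm$.

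\emph{Part (b).} Use the coordinates of Sec.~III, with all users as relays. Let $C_2$ be a large constant. By \eqref{basic}, we can choose a power of four $r$ with $C_2\log N\le r\le2^J$ and
\[
\min\{h(Sr^2),1/r\}\ge c\min(\Tm,1/\log N).
\]
Call the dyadic squares of side $r$ \emph{clusters}, and those of side $\sqrt r$ \emph{tiles}. By Lemma 2, Poisson tail bounds and a union bound, the following holds with probability at least $1/2$: all clusters are $r$-regular, and every tile has between $r/2$ and $8r$ users. Fix such positions.

Divide the $\min(Sr^2,M)$ most popular files into $G\le r^2$ groups of at most $S$ files. Let $w_g$ be their probabilities, and let $\bar h=\sum_gw_g=h(Sr^2)$. With probability $1/2$, a user caches by a policy attaining $\eps_0(N/2)$. Otherwise it becomes a holder of one group, so that overall it holds $g$ with probability
\[
d_g=\tfrac14\big(1/G+w_g/\bar h\big).
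\]
For all positions, half of the time is shared among direct links, one link at a time, that serve every user whose file is cached somewhere. These users all have $T_u>0$, so the outage probability is at most $\eps_0(N/2)$.

For the other half, put $a=\zeta\min(\bar h,1/r)$ with a small constant $\zeta$. A user whose request lies in one of the groups becomes active with probability $a/\bar h$. Thus each user is active with probability $a$. An active user picks a uniformly random holder of its group in its cluster, if there is one. It is served if it has a source, no other active user lies in its tile, and no other active user has a source in the tile of its source.

Condition on $u$ being active with group $g$. Its cluster has $n_c\in[r^2/2,8r^2]$ users, and the number $H$ of holders of $g$ in it is binomial. We bound the ways in which $u$ can fail.
\begin{itemize}
\item It has no source with probability at most $e^{-n_cd_g}\le e^{-1/8}$.
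\item Another user in its tile is active with probability at most $8ra\le8\zeta$.
\item The law of the sources is invariant under permutations of the users in the cluster. So two distinct sources share a tile with probability at most $C/r$. Summing over the other users gives at most $n_ca\,C/r\le C\zeta$.
\item Another user picks the same source with probability at most
\[
n_c\frac{aw_g}{\bar h}\,\E[1/H;\,H\ge1]\le\frac{2aw_g}{\bar hd_g}\le8\zeta .
\]
\end{itemize}
For small $\zeta$, user $u$ is therefore served with conditional probability at least $c$.

Each tile contains at most two endpoints of served requests. Their counting measure satisfies the hypothesis of Lemma 3 in each cluster, with $t=r$ and $\varphi=2$. Route both ends of each packet to a common uniform point of the cluster. All loads are then at most $C$, and Lemma 1 serves these users at rate $c$. Hence every user has conditional mean throughput at least $ca$, which proves (b).

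\emph{Part (c).} The upper bound was proved in part (a). For the lower bound, choose $r\in[1,\sqrt N]$ such that
\[
\eta:=\tfrac12\min\{h(Sr^2),1/r\}\ge\Tm/4,
\]
and put $\eps=1-\eta$. Then $m_\eps\le\lceil Sr^2\rceil\le\lceil N\rceil S$. If $m_\eps=1$, then $L(\eps)\le1$. Otherwise $h(m_\eps)\le2\eta$, and H\"older's inequality gives
\[
L(\eps)\le h(m_\eps)\sqrt{m_\eps/S}\le2\sqrt2\,\eta r\le2 .
\]
By Theorem 1(b), an expected fraction $c\eta$ of the users is served at rate $c$.

\emph{Corollary 3.} Solve $h(Sr^2)\asymp1/r$ using \eqref{hlow} and \eqref{hhigh}. The solution lies between $c$ and $C(M/S)^{1/3}\le C\sqrt N$, and its reciprocal is the stated expression.

\emph{Remark 5.} Take $j=\lfloor c\log N\rfloor$ in the construction of Appendix F, with $c$ small. Each of the at least $N/(4j)$ discs is independently an island with probability at least $N^{-1/2}$. So an island exists with probability $1-o(1/N)$.

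Each user of an island finds its file cached in the island with probability at most $h(jS)$. The users that do not find it share a total rate of at most $\kappa$. Hence
\[
\Tu\le h(jS)+\kappa/j+o(1/N).
\]
For the popularity in Remark 5, this is at most $C/\log N$.

\end{document}
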